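\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\KK}{\mathbb K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\pd}{\partial}
\newcommand{\nn}{\mathbf n}
\newcommand{\sD}{\mathsf D}
\newcommand{\cO}{\mathcal O_\ell}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
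\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tT}{^{\mathrm T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[The small-size limit of bead-spring chains]{Derivation of the classical Hookean bead-spring-chain model for dilute polymeric fluids:\\ small-size limit and a slip law with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Hookean bead-spring chains of size $\ell$ in a bounded convex domain, in two or three dimensions. Each bead is advected by the velocity at its own position, is reflected at the wall, and acts back on the incompressible Navier--Stokes equations. We prove that, as $\ell\to0$, all weak solutions of this nonlocal system converge to the solution of the classical Hookean model, for as long as the latter is regular. The data may be large, and the rate $\ell^{1/2}$ in the energy norm is optimal. For flows started from rest we then identify the first correction, with an error of order $\ell^{3/2}$. It is a Navier slip law with memory, linear in the wall shear rate however strong the flow, and its steady slip length is positive. The centre-of-mass diffusion term commonly used to represent the finite size of the molecules does not reproduce this correction.
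\end{abstract}

\maketitle

\section{Introduction}

In the kinetic theory of dilute polymeric fluids a molecule is represented by $N=J+1$ beads, joined by $J$ springs \cite{BCAH}. Each bead feels the solvent velocity at its own position and cannot cross the wall. The equations used in practice, the Hookean Navier--Stokes--Fokker--Planck system and its Oldroyd-B closure, describe something simpler. There a molecule sits at one point $x$, feels only $u(x)$ and $\nabla u(x)$, and does not see the wall. We study the passage from the first description to the second.

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded convex domain with smooth boundary, and let $\ell\in(0,1]$ be the equilibrium length scale of a spring. For bead positions $r=(r_1,\dots,r_N)$ we put
\[
x:=\frac1N\sum_{j=1}^Nr_j,\qquad q_k:=\frac{r_{k+1}-r_k}{\ell}\quad(k=1,\dots,J),\qquad \Phi:=\tfrac12|q|^2 .
\]
Then $r_j=x+\ell a_j(q)$, with $a_j$ linear and $\sum_ja_j=0$. Let $\cO\subset\Omega\times\R^{Jd}$ be the set of all $(x,q)$ for which $r\in\Omega^N$. Integrals over $\cO$ are taken with respect to $\dd x\dd q$. With $\sD:=\ell\nabla_r$ and $\cT_u:=\sum_ju(r_j)\cdot\nabla_{r_j}$, the density $\psi$ of the chains and the velocity $u$ satisfy
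\begin{subequations}\label{micro}
\begin{alignat}{2}
\pd_t\psi+\cT_u\psi&=\sD\cdot(\sD\psi+\psi\,\sD\Phi)&&\quad\text{in }\cO,\label{microFP}\\
\pd_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla\mathfrak p&=\gamma F_\ell(\psi)+f,\quad\dv u=0&&\quad\text{in }\Omega .
\end{alignat}
\end{subequations}
Here $\nu,\gamma>0$, the velocity vanishes on $\pd\Omega$, and the normal component of $\sD\psi+\psi\sD\Phi$ vanishes on $\pd\cO$. The force transmitted by the beads is defined by
\begin{equation}\label{force}
\int_\Omega F_\ell(\psi)\cdot\varphi=-\int_{\cO}\psi\,\cT_\varphi\Phi\qquad\text{for all vector fields }\varphi .
\end{equation}

Let $B$ be the $J\times N$ difference matrix, $(Bz)_k=z_{k+1}-z_k$, and let $\cR:=BB\tT$ be the Rouse matrix. Both act on the bead and spring indices. The classical Hookean model, posed for $(x,q)\in\Omega\times\R^{Jd}$ with $u=0$ on $\pd\Omega$, is
\begin{equation}\label{macro}
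\pd_t\psi+\cT^0_u\psi=\cL\psi,\qquad
\pd_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla\mathfrak p=\gamma\dv\KK(\psi)+f,\qquad\dv u=0,
\end{equation}
where
\[
\cT_u^0:=u\cdot\nabla_x+\sum_k(\nabla u\,q_k)\cdot\nabla_{q_k},\quad
\cL\psi:=\nabla_q\cdot\cR(\nabla_q\psi+q\psi),\quad
\KK(\psi):=\sum_k\int q_k\otimes q_k\,\psi\dd q .
\]

S\"uli and Yahiaoui \cite{SY} obtained \eqref{microFP}, with their parameter $\beta$ equal to $\ell^2$, as the small-mass limit of a kinetic equation. Their fluid obeys the Oseen system and is driven by a conditional expectation of the spring stress. The last step of their derivation, from \eqref{microFP} to a local model, is formal: the bead velocities are replaced by Taylor approximations and new boundary conditions are postulated. For dumbbells, the inertialess limit and the coupling through the drag on the beads are derived asymptotically by Degond, Lozinski and Owens \cite{DLO}; see also \cite{DL}. We use this coupling because it conserves momentum and has an energy law.

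Finite size is usually represented by adding centre-of-mass diffusion to \eqref{macro} \cite{EKL,BAB,BS07}, and much of the existence theory concerns that model \cite{BS18,DS}. On the other hand, polymer solutions are known to slip at walls \cite{Barnes}. Formal calculations for shear flow along flat walls attribute this to a layer depleted of polymer \cite{AT,BG,MB}. We know of no earlier proof that \eqref{micro} converges to \eqref{macro}, and of no rigorous wall law for the coupled system.

We prove both. The convergence holds for large data and for Leray-type solutions of the full Navier--Stokes equations. The limit has configuration domain $\R^{Jd}$ and no centre-of-mass diffusion. Its leading correction is described by the boundary condition
\begin{equation}\label{slip}
u(t)=\ell\int_0^t\fb(t-\tau)\,(\pd_\nn u)_{\rm tan}(\tau)\dd\tau\qquad\text{on }\pd\Omega,
\end{equation}
where $\nn$ is the \emph{inward} unit normal and $\fb$ depends only on $J$ and $\gamma/\nu$.

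The main obstacle is that the energy controls the Hookean stress only in $L^1$, uniformly in $\ell$, whereas $\nabla u$ is controlled only in $L^2$. For the usual relative entropy their product cannot be estimated; a related difficulty is noted in \cite{DS}. We use instead a functional that is quadratic for small errors and equals the elastic energy, to leading order, for large ones. The dangerous product then cancels against the work done on the fluid. The functional also allows approximate solutions of either sign, so boundary layers can simply be added. The general framework is that of relative energies \cite{Daf} and generalized relative entropies \cite{MMP}. The combination of a boundary layer with an outer corrector is familiar from wall laws for rough boundaries \cite{JM}.

Two limitations should be stated. We start from massless beads and do not treat a simultaneous small-mass limit. Also, nothing is claimed beyond the first singular time of \eqref{macro}, if there is one.

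Section \ref{s:main} states the results. Section \ref{s:ex} constructs global weak solutions of \eqref{micro}. Section \ref{s:stab} proves a stability estimate uniform in $\ell$, and Section \ref{s:lim} deduces the convergence. The half-space problem that defines $\fb$ is solved in Section \ref{s:bl}, and the wall law is proved in Section \ref{s:wall}. Section \ref{s:diff} compares it with centre-of-mass diffusion.

\section{Statement of the problem and of the main results}\label{s:main}

We write $\la q\ra:=(1+|q|^2)^{1/2}$, $M(q):=(2\pi)^{-Jd/2}\ee^{-\Phi}$ and $\rho:=\operatorname{dist}(\cdot,\pd\Omega)$. The norm of $L^2(\Omega)$ is $\|\cdot\|$, and $\cV$ is the space of divergence-free fields in $W^{1,2}_0(\Omega)^d$. Functions on $\cO$ are extended by zero. Constants never depend on $\ell$ unless we say so. The chain rule gives
\begin{gather}
\sD_j=\tfrac\ell N\nabla_x+(B\tT\nabla_q)_j,\qquad \sD\Phi=B\tT q,\qquad
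\sD\cdot(\sD\psi+\psi\sD\Phi)=\tfrac{\ell^2}N\Delta_x\psi+\cL\psi,\label{D}\\
\cT_u=\frac1N\sum_ju(r_j)\cdot\nabla_x+\sum_k\delta_ku\cdot\nabla_{q_k},\qquad\delta_ku:=\frac{u(r_{k+1})-u(r_k)}\ell,\label{T}\\
F_\ell(\psi)(X)=-\frac1\ell\sum_j\int(B\tT q)_j\,(1_{\cO}\psi)(X-\ell a_j(q),q)\dd q .\label{F}
\end{gather}

Let $f\in L^2((0,T)\times\Omega)^d$ and set $\mathfrak a(\psi,\phi):=\int_{\cO}(\sD\psi+\psi\sD\Phi)\cdot\sD\phi$. A \emph{weak solution} of \eqref{micro} is a pair $(u,\psi)$ with the following two properties.
\begin{itemize}
\item[(i)] $u\in C_w([0,T];L^2)\cap L^2(0,T;\cV)$ is a Leray--Hopf solution, satisfying the energy inequality from time $0$, with force $\gamma F_\ell(\psi)+f$.
\item[(ii)] $\psi$ is nonnegative and bounded, $\psi\in L^2(0,T;W^{1,2}(\cO))$, $\pd_t\psi\in L^2(0,T;W^{1,2}(\cO)')$, and for a.e.\ $t$
\[
\la\pd_t\psi,\phi\ra+\int_{\cO}\phi\,\cT_u\psi+\mathfrak a(\psi,\phi)=0\qquad\forall\,\phi\in W^{1,2}(\cO).
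\]
\end{itemize}
Such solutions exist globally in time (Proposition \ref{p:ex}).

A solution $(u^0,\psi^0)$ of \eqref{macro} is \emph{regular} on $[0,T]$ if $u^0\in C^2([0,T]\times\overline\Omega)$, $\psi^0\ge0$ is of class $C^2$, and the derivatives of $\psi^0$ of order at most two are bounded by $C_n\la q\ra^{-n}$ for every $n$. Errors are measured by
\[
\|(w,e)\|_T:=\sup_{t\le T}\|w\|+\Big(\int_0^T\|\nabla w\|^2\Big)^{1/2}+\sup_{t\le T}\int_{\Omega\times\R^{Jd}}\la q\ra^2|e| .
\]
The last term controls the Kramers stress $\KK(e)$ in $L^\infty(0,T;L^1(\Omega))$.

\begin{theorem}[The small-size limit]\label{t:A}
Let $(u^0,\psi^0)$ be a regular solution of \eqref{macro} on $[0,T]$. Let $(u_\ell,\psi_\ell)$ be any weak solution of \eqref{micro} such that
\[
\iota_\ell:=\|u_\ell(0)-u^0(0)\|^2+\int_{\cO}\la q\ra^2|\psi_\ell(0)-\psi^0(0)|\le1 .
\]
Then $\|(u_\ell-u^0,\psi_\ell-\psi^0)\|_T\le C(\ell+\iota_\ell)^{1/2}$.
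\end{theorem}

For a fluid initially at rest, $(u,\psi)(0)=(0,M)$, the density in \eqref{macro} is the centred Gaussian $\mathcal G(\Sigma)$ whose covariance solves
\begin{equation}\label{OB}
\pd_t\Sigma+(u\cdot\nabla)\Sigma=(\nabla u-\cR)\Sigma+\Sigma(\nabla u-\cR)\tT+2\cR,\qquad\Sigma(0)=I,\qquad\KK=\sum_k\Sigma_{kk}.
\end{equation}
Here $\nabla u$ acts on each spring. Coupled with the momentum equation, this is the Oldroyd-B system with $J$ modes; see \cite{GS} for the local theory of that system.

\begin{theorem}[The wall law]\label{t:B}
There is a continuous function $\fb$ on $[0,\infty)$, depending only on $J$ and $\gamma/\nu$, with
\begin{equation}\label{bprop}
\ee^{at}\fb\in L^2(0,\infty)\ \text{ for some }a>0,\qquad\fb(0)>0,\qquad\int_0^\infty\fb\dd t>0,
\end{equation}
for which the following holds. Let $f$ be smooth, and let $(u^0,\Sigma^0)$ be a smooth solution of the Oldroyd-B system on $[0,T]\times\overline\Omega$ which is at rest, with $f=0$, near $t=0$. Let $(u^1,\Sigma^1)$ solve the linearization of that system about $(u^0,\Sigma^0)$, with zero initial data and
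\begin{equation}\label{u1bc}
u^1(t)=\int_0^t\fb(t-\tau)\,\pd_\nn u^0(\tau)\dd\tau\qquad\text{on }\pd\Omega .
\end{equation}
Then, for small $\ell$ and every compact $\Omega'\subset\Omega$, every weak solution of \eqref{micro} with initial data $(0,M)$ satisfies
\begin{equation}\label{exp}
\sup_{t\le T}\Big(\|u_\ell-u^0-\ell u^1\|+\Big\|\KK(\psi_\ell)-\sum_k(\Sigma^0+\ell\Sigma^1)_{kk}\Big\|_{L^1(\Omega')}\Big)\le C\ell^{3/2}.
\end{equation}
Unless $\pd_\nn u^0$ vanishes identically on $[0,T]\times\pd\Omega$, we have $u^1\not\equiv0$, and $\ell^{-1}\int_0^T\|\nabla(u_\ell-u^0)\|^2$ has a positive limit. In particular the rate in Theorem \ref{t:A} is optimal.
\end{theorem}

\section{Existence of solutions to the coupled system}\label{s:ex}

The convexity of $\Omega$ enters through the following inequality.

\begin{lemma}\label{l:conv}
If $0\le G\in W^{1,1}(\cO)$, then $\int_{\cO}\sD G\cdot\sD\Phi\ge-2Jd\int_{\cO}G$.
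\end{lemma}

\begin{proof}
Integrate by parts, noting that $\sD\cdot\sD\Phi=2Jd$. On the face $r_j\in\pd\Omega$, the vector $\sD_j\Phi=\ell^{-1}\sum_{|i-j|=1}(r_j-r_i)$ has a nonnegative outward component, because $\Omega$ is convex. The boundary term is therefore nonnegative.
\end{proof}

\begin{proposition}\label{p:ex}
Let $u(0)$ belong to the $L^2$-closure of $\cV$, and let $0\le\psi(0)\in L^\infty(\cO)$. Then \eqref{micro} has a weak solution on every interval $[0,T]$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $\ell$. Let $v$ be a continuous function of time with values in the span of the first $n$ Stokes eigenfunctions. The linear parabolic equation in (ii), with $v$ in place of $u$, has a unique solution $\psi$, which depends continuously on $v$.

Put $K(t):=\ee^{2Jdt}\|\psi(0)\|_\infty$ and test with $G:=(\psi-K)_+$. The transport term vanishes. By Lemma \ref{l:conv}, $\mathfrak a(\psi,G)\ge-2Jd\int(\frac12G^2+KG)$. Hence $\frac{\dd}{\dd t}\int G^2\le2Jd\int G^2$, and $\psi\le K$. Testing with $\min(\psi,0)$ gives $\psi\ge0$ in the same way.

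Thus $F_\ell(\psi)$ is bounded in $L^\infty$, independently of $v$ and $n$. Schauder's theorem yields a solution $(u^n,\psi^n)$ of the system in which the momentum equation is projected on this span. The sequence $u^n$ obeys the usual Leray bounds. Testing with $\psi^n$ bounds $\psi^n$ in $L^2(0,T;W^{1,2})$. The identity $\int\phi\cT_u\psi=-\int\psi\cT_u\phi$ then bounds $\pd_t\psi^n$ in the dual space. By the Aubin--Lions lemma, a subsequence of $(u^n,\psi^n)$ converges strongly in $L^2$. This suffices to pass to the limit in both equations and in the energy inequality.
\end{proof}

\section{A stability estimate uniform in the size of the chains}\label{s:stab}

Put $\alpha:=Jd+2$, $\omega:=\alpha+\Phi$ and $m:=\omega^{-\alpha}$, so that $\int\omega m\dd q<\infty$. For test functions we use the norm
\[
\|\phi\|_\ell^2:=\int_{\cO}\frac m\omega\,(\phi^2+|\sD\phi|^2),
\]
with dual norm $\|\cdot\|_*$. Let $(\bar u,\bar\psi)$ be Lipschitz in all variables, with $\bar u(t)\in\cV$ and
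\begin{equation}\label{hyp}
|\nabla\bar u|\le\Lambda,\qquad|\bar\psi|+|\nabla_q\bar\psi|+\max_j\rho(r_j)\,|\nabla_x\bar\psi|\le\Lambda\,\omega^{-\alpha-1}.
\end{equation}
No sign is imposed on $\bar\psi$. With $\cA(\psi,\phi):=\int_{\cO}\phi\,(\pd_t+\cT_{\bar u})\psi+\mathfrak a(\psi,\phi)$, the residuals of this pair are
\[
\cE_1(\phi):=\cA(\bar\psi,\phi),\qquad
\cE_2(\varphi):=\int_\Omega\big(\pd_t\bar u+(\bar u\cdot\nabla)\bar u-\gamma F_\ell(\bar\psi)-f\big)\cdot\varphi+\nu\nabla\bar u:\nabla\varphi .
\]

\begin{theorem}\label{t:stab}
Let $(u,\psi)$ be a weak solution of \eqref{micro}. Put $w:=u-\bar u$, $e:=\psi-\bar\psi$ and
\[
\delta:=\|w(0)\|^2+\int_{\cO}\omega|e(0)|+\int_0^T\big(\|\cE_1\|_*^2+\|\cE_2\|_{\cV'}^2\big).
\]
Then $\|(w,e)\|_T\le C(\delta^{1/2}+\delta)$, where $C$ depends only on $\Lambda,T,J,\nu,\gamma$ and $\Omega$.
\end{theorem}

\begin{proof}
{\sc Step 1: The functional.} Let
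\[
\Theta(s):=\sqrt{1+s^2}-1,\qquad\Xi(s):=s\Theta'(s)-\Theta(s)=\frac{\Theta}{1+\Theta}.
\]
These functions satisfy
\begin{equation}\label{theta}
0<\Theta''\le1,\quad\Theta'^2\le2\Theta,\quad0\le\Xi\le\min(\Theta,\Theta^{1/2}),\quad\Theta\le|s|\le\Theta+\sqrt{2\Theta}.
\end{equation}
Since $0\le s-\Theta\le\min(s,1)$ for $s\ge0$, we also have
\begin{equation}\label{key}
|\Theta(s)-s|\le C_\Lambda\,\Theta(s)^{1/2}\qquad\text{for all }s\ge-\Lambda .
\end{equation}
We evaluate them at $s:=e/m$. This satisfies $s\ge-\Lambda$, because $\psi\ge0$. Define
\[
\cH:=\int_{\cO}\omega m\,\Theta(s),\qquad\mathcal D:=\int_{\cO}\omega m\,\Theta''(s)|\sD s|^2,\qquad\phi:=\omega\,\Theta'(s).
\]
By \eqref{theta} and $|\sD\Phi|^2\le8\omega$,
\begin{equation}\label{phi}
\int_{\cO}\frac m\omega\,\phi^2\le2\cH,\qquad\|\phi\|_\ell^2\le C(\cH+\mathcal D).
\end{equation}
For fixed $\ell$ the set $\cO$ is bounded and $\phi$ is an admissible test function. The chain rule and (ii) give
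\begin{equation}\label{dH}
\frac{\dd\cH}{\dd t}=-\int_{\cO}\phi\,\cT_ue-\mathfrak a(e,\phi)-\int_{\cO}\phi\,\cT_w\bar\psi-\cE_1(\phi).
\end{equation}

{\sc Step 2: Transport and diffusion.} Regard $m$ as a function of $\Phi$, so that $\omega m'=-\alpha m$. The derivative of $\omega m\Theta(e/m)$ with respect to $\Phi$, at fixed $e$, is $m(\Theta+\alpha\Xi)$. The field $\cT_u$ is divergence-free and has no flux through $\pd\cO$. Therefore
\begin{equation}\label{tr}
-\int_{\cO}\phi\,\cT_ue=\int_{\cO}m(\Theta+\alpha\Xi)\,\cT_u\Phi .
\end{equation}
Next, $\omega(m+m')=\Phi m$. Substituting $e=ms$, we find
\[
\mathfrak a(e,\phi)=\mathcal D+\int_{\cO}m(\sD\Theta+\Phi\,\sD\Xi)\cdot\sD\Phi+\int_{\cO}(m+m')\,s\Theta'\,|\sD\Phi|^2 .
\]
The last integral is nonnegative. Let $G:=m\Theta+\Phi m\Xi$, so that $0\le G\le\omega m\Theta$. The middle integral equals
\[
\int_{\cO}\sD G\cdot\sD\Phi-\int_{\cO}\big(m'\Theta+(\Phi m)'\,\Xi\big)|\sD\Phi|^2 .
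\]
Since $m'\le0$ and $(\Phi m)'\le m$, Lemma \ref{l:conv} yields
\begin{equation}\label{di}
\mathfrak a(e,\phi)\ge\mathcal D-C\cH .
\end{equation}

{\sc Step 3: The coupling.} Extend $w$ by zero. Then $\delta_kw=\int_0^1\nabla w(r_k+\tau\ell q_k)q_k\dd\tau$. For fixed $q$, this formula and Hardy's inequality give
\[
\int|\delta_kw|^2\dd x\le|q|^2\|\nabla w\|^2,\qquad\int\frac{|w(r_j)|^2}{\rho(r_j)^2}\dd x\le C\|\nabla w\|^2 .
\]
Hence, by \eqref{T} and \eqref{hyp},
\begin{equation}\label{Tw}
\int_{\cO}\frac m\omega|\cT_w\Phi|^2+\int_{\cO}\frac\omega m|\cT_w\bar\psi|^2\le C\|\nabla w\|^2,\qquad|\cT_{\bar u}\Phi|\le2\Lambda\omega .
\end{equation}
The energy inequality for $u$, the momentum equation tested with $\bar u$, and \eqref{force} give, as usual,
\[
\tfrac12\|w(t)\|^2+\nu\int_0^t\|\nabla w\|^2\le\tfrac12\|w(0)\|^2+\int_0^t\Big(C\|w\|^2-\gamma\int_{\cO}ms\,\cT_w\Phi-\cE_2(w)\Big).
\]
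Add $\gamma$ times the time integral of \eqref{dH}, and write $\cT_u=\cT_{\bar u}+\cT_w$ in \eqref{tr}. The part containing $\cT_{\bar u}\Phi$ is at most $C\cH$. The two terms containing $\cT_w\Phi$ combine to
\[
\gamma\int_{\cO}m\,(\Theta-s+\alpha\Xi)\,\cT_w\Phi\le C\int_{\cO}m\,\Theta^{1/2}|\cT_w\Phi|\le C\cH^{1/2}\|\nabla w\|,
\]
by \eqref{key} and \eqref{Tw}. By \eqref{phi} and \eqref{Tw}, the same bound holds for $\int\phi\cT_w\bar\psi$. Also $|\cE_1(\phi)|\le C\|\cE_1\|_*(\cH+\mathcal D)^{1/2}$. We use \eqref{di}, absorb $\mathcal D$ and $\|\nabla w\|^2$ by Young's inequality, and apply Gronwall's lemma. Since $\cH(0)\le\int\omega|e(0)|$, we obtain
\[
\sup_{t\le T}(\|w\|^2+\cH)+\int_0^T\|\nabla w\|^2\le C\delta .
\]
Finally, $\int\omega|e|\le\cH+C\cH^{1/2}$ by \eqref{theta}.
\end{proof}

\section{The small-size limit}\label{s:lim}

We write $O_q(A)$ for a function bounded by $C_nA\la q\ra^{-n}$ for every $n$. We write $O_b(A)$ for one bounded by $C_nA(\la q\ra+\rho(x)/\ell)^{-n}$ for every $n$. For functions on $\Omega$, the latter means a bound by $C_nA\la\rho/\ell\ra^{-n}$.

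Since $|\rho(r_j)-\rho(x)|\le C\ell|q|$, the point $x$ may be replaced by any bead in this definition. For the same reason $O_q(A)=O_b(A)$ wherever some bead is within distance $\ell$ of the wall, or the chain straddles it. The inequalities of Cauchy--Schwarz and Hardy give, respectively,
\begin{align}
\int_{\cO}|O_q(A)+O_b(A')|\,(|\phi|+|\sD\phi|)&\le C(A+\ell^{1/2}A')\|\phi\|_\ell,\label{n1}\\
\|O(A)+O_b(A')\|_{\cV'}&\le C(A+\ell^{3/2}A').\label{n2}
\end{align}
Let $\chi:=\min(1,\min_j\rho(r_j)/\ell)$. We split test functions as
\begin{equation}\label{split}
\phi=\phi'+\phi'',\qquad\phi':=\chi\phi,\qquad\phi'':=(1-\chi)\phi .
\end{equation}
Both parts have norm at most $C\|\phi\|_\ell$, and $\phi'$ vanishes on $\pd\cO$.

Let $\psi$ be a function on $\Omega\times\R^{Jd}$, extended to $x\in\R^d$ by a linear extension operator. We denote by $F_\ell^\infty(\psi)$ the expression \eqref{F} without the indicator function. We have $\sum_j(B\tT q)_j=0$ and $\sum_j(B\tT q)_j\otimes a_j=\sum_kq_k\otimes q_k$. Hence Taylor's formula gives
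\begin{equation}\label{Ftay}
F^\infty_\ell(\psi)=\dv\KK(\psi)-\frac\ell2\sum_j\int(B\tT q)_j\,\nabla_x^2\psi[a_j,a_j]\dd q+O(\ell^2)
\end{equation}
for smooth $\psi$ that decays rapidly in $q$ with its derivatives. With only two such derivatives, $F_\ell^\infty(\psi)=\dv\KK(\psi)+O(\ell)$.

\begin{proof}[Proof of Theorem \ref{t:A}]
Take $\bar u=u^0$ and $\bar\psi=\psi^0|_{\cO}$, which satisfy \eqref{hyp}. Integration by parts, \eqref{D} and \eqref{T} give
\[
\cE_1(\phi')=\int_{\cO}\phi'\big(\cT_{u^0}-\cT^0_{u^0}-\tfrac{\ell^2}N\Delta_x\big)\psi^0=\int_{\cO}\phi'\,O_q(\ell).
\]
The integrand of $\cE_1(\phi'')$ is $O_b(1)(|\phi''|+|\sD\phi''|)$. So $\|\cE_1\|_*\le C\ell^{1/2}$ by \eqref{n1}.

Up to a gradient, $\cE_2=\gamma(\dv\KK(\psi^0)-F_\ell(\psi^0))=O(\ell)+O_b(\ell^{-1})$. So $\|\cE_2\|_{\cV'}\le C\ell^{1/2}$ by \eqref{n2}. The integral of $\la q\ra^2\psi^0$ over the complement of $\cO$ is $O(\ell)$. Theorem \ref{t:stab} completes the proof.
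\end{proof}

\section{The half-space problem and the slip kernel}\label{s:bl}

Near the wall the velocity is tangential to leading order. For Hookean springs a tangential flow does not affect the heights of the beads. The boundary-layer problem is therefore linear, however strong the flow.

\subsection{The motion normal to the wall}
Let $z\in\R^N_+:=(0,\infty)^N$ denote the heights in units of $\ell$. Put
\[
p:=Bz,\qquad z_*:=\min_jz_j,\qquad\mu:=(2\pi)^{-J/2}\ee^{-|p|^2/2}.
\]
The map $z\mapsto(z_*,p)$ preserves Lebesgue measure. Let $Z_t$ solve
\[
\dd Z=-B\tT BZ\dd t+\sqrt2\dd W+\dd L,\qquad Z_0=z,
\]
with normal reflection $L$ at $\pd\R^N_+$ \cite{Tan}. Its semigroup $S_t$ is the symmetric semigroup of the form $\int_{\R_+^N}|\nabla\phi|^2\mu$. Let $Z_t^0$ solve the same equation without reflection, with the same $W$. Then $\E BZ^0_t=\ee^{-t\cR}p$.

Both the drift and the reflection are monotone. Consequently,
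\begin{equation}\label{lip}
|Z_t(z)-Z_t(z')|\le|z-z'| .
\end{equation}
Moreover, $\dd|Z-z|^2\le(\frac12|p|^2+2N)\dd t+2\sqrt2(Z-z)\cdot\dd W$. The process $Z^0$ has the same two properties. By the Burkholder--Davis--Gundy inequality,
\begin{equation}\label{mom}
\varpi_t:=\sup_{\tau\le t}(|Z_\tau-z|+|Z^0_\tau-z|)\qquad\text{satisfies}\qquad\E\varpi_t^n\le C_n(1+t)^{n/2}\la p\ra^n .
\end{equation}
If $\varpi_t<z_*$, then $Z=Z^0$ on $[0,t]$.

\subsection{The slip kernel}
Let $\theta_k(z,\zeta):=1_{z_k<\zeta}-1_{z_{k+1}<\zeta}$. For a function $G$ of the height $\zeta>0$, define
\[
(\cI G)_k(z):=\int_{z_k}^{z_{k+1}}G,\qquad(\cI^*Y)(\zeta):=\int_{\R^N_+}\theta(z,\zeta)\cdot Y(z)\,\mu\dd z,\qquad\cK(t):=\cI^*\ee^{-t\cR}S_t\cI .
\]
The operator $\cK(t)$ is the relaxation modulus of the layer: it maps a past shear-rate profile to the present shear stress. Its bulk counterpart is $\kappa(t):=\operatorname{tr}\ee^{-2t\cR}$.

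By Cauchy--Schwarz, $\cI$ is bounded from $L^2(0,\infty)$ to $L^2(\mu)^J$, and $\cI^*$ is its adjoint. Hence $\cK(t)$ is a superposition of the exponentials $\ee^{-\lambda t}$, $\lambda\ge\lambda_1$, with nonnegative operator coefficients. Here $\lambda_1>0$ is the least eigenvalue of $\cR$.

If $\theta(z,\zeta)\neq0$, every coordinate of $Z_t$ lies within $C(|p|+\varpi_t)$ of $\zeta$. By \eqref{mom}, $\cK(t)$ is therefore also bounded in each of the norms $\sup_\zeta\la\zeta\ra^n|G|$, locally uniformly in $t$.

Let $\fd(t,\zeta):=\kappa(t)-(\cK(t)1)(\zeta)$. We have $\cI1=p$ and $\int_{\R^N}\theta\cdot\ee^{-2t\cR}p\,\mu\dd z=\kappa(t)$. Therefore
\begin{equation}\label{d}
\fd=\int_{\R^N\setminus\R^N_+}\theta\cdot\ee^{-2t\cR}p\,\mu\dd z-\int_{\R^N_+}\theta\cdot\ee^{-t\cR}(S_tp-\ee^{-t\cR}p)\,\mu\dd z .
\end{equation}
By \eqref{mom},
\begin{equation}\label{dec}
|S_tp-\ee^{-t\cR}p|\le C\,\E[\varpi_t;\varpi_t\ge z_*]\le C_n(1+t)^{n+1}\la p\ra^{n+1}\la z_*\ra^{-n}.
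\end{equation}
It follows that $|\fd|\le C_n(1+t)^{n+1}\ee^{-\lambda_1t}\la\zeta\ra^{-n}$ for every $n$.

Write $*$ for convolution in time. By Picard iteration, the Volterra equation
\begin{equation}\label{H}
\nu H+\gamma\,\cK*H=\gamma\,\fd
\end{equation}
has a unique continuous solution $H(t,\zeta)$ that decays faster than every power of $\zeta$, locally uniformly in $t$. We define
\begin{equation}\label{b}
\fb(t):=\int_0^\infty H(t,\zeta)\dd\zeta .
\end{equation}

\begin{lemma}\label{l:b}
The kernel $\fb$ satisfies \eqref{bprop}. Moreover, $\fb(0)=\frac\gamma{2\nu}\E[|p|^2\osc z]$, where $p$ is a standard Gaussian vector and $\osc z:=\max_jz_j-\min_jz_j$.
\end{lemma}

\begin{proof}
{\sc Step 1: Decay.} Let $\mathfrak D:=\int_0^\infty\fd\dd\zeta$. Integrating \eqref{H} in $\zeta$ and using the symmetry of $\cK$, we obtain
\begin{equation}\label{beq}
\nu\fb+\gamma\,\kappa*\fb=\gamma\mathfrak D+\gamma\int_0^t(\fd(t-\tau),H(\tau))_{L^2(0,\infty)}\dd\tau .
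\end{equation}
For $0<a<\lambda_1$, convolution with $\ee^{at}\cK$ or with $\ee^{at}\kappa$ is a nonnegative operator on $L^2$. Testing \eqref{H} with $\ee^{2at}H$ shows that $\ee^{at}H\in L^2((0,\infty)^2)$. Testing \eqref{beq} with $\ee^{2at}\fb$ then shows that $\ee^{at}\fb\in L^2$.

{\sc Step 2: The value at $t=0$.} The integral of $\theta_k$ over $\zeta>0$ and $z_*<0$, at fixed $p$, is $p_k(\frac12(z_k+z_{k+1})-\min z)$. The symmetry $p\mapsto-p$ allows us to replace the bracket by $\frac12\osc z$. Thus \eqref{d} gives
\begin{equation}\label{Dt}
\mathfrak D(t)=\tfrac12\E[p\cdot\ee^{-2t\cR}p\ \osc z]-\int_{\R^N_+}p\cdot\ee^{-t\cR}(S_tp-\ee^{-t\cR}p)\,\mu\dd z .
\end{equation}
Since $\nu\fb(0)=\gamma\mathfrak D(0)$, this proves the formula for $\fb(0)$.

{\sc Step 3: The integral.} Denote integration over $t\in(0,\infty)$ by a hat. From \eqref{H} we have $(\nu+\gamma\hat\cK)\hat H=\gamma\hat\fd$, so that $(\hat\fd,\hat H)\ge0$. Then \eqref{beq} gives $(\nu+\gamma\hat\kappa)\hat\fb\ge\gamma\hat{\mathfrak D}$. It remains to show that $\hat{\mathfrak D}>0$, which we do mode by mode.

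Let $c$ be the image under $B\tT$ of a unit eigenvector of $\cR$, with eigenvalue $\lambda$. Then $\sum_jc_j=0$, and $c_j=\pm\sqrt{2\lambda/N}\cos((j-\frac12)i\pi/N)$ for some $i$. In particular, $|c|_\infty\le\sqrt{2\lambda/N}$. Put $\eta:=c\cdot z$. Modulo constants, $z=\eta c/\lambda+z^\perp$, where $\eta$ is standard normal and $z^\perp$ is centred and independent of $\eta$. By \eqref{Dt}, this mode contributes to $\hat{\mathfrak D}$ the amount
\begin{equation}\label{mode}
\frac1{4\lambda}\E[\eta^2\osc z]-\int_{\R_+^N}\eta\,v\,\mu,\qquad v:=\int_0^\infty\ee^{-\lambda t}S_t\eta\dd t-\frac\eta{2\lambda}.
\end{equation}
By Jensen's inequality, $\E[\osc z\,|\,\eta]\ge|\eta|\,|c|_\infty/\lambda$. The first term in \eqref{mode} is therefore at least $\sqrt{8/\pi}\,|c|_\infty/(4\lambda^2)$.

For the second term, set
\[
\cQ(v,\phi):=\int_{\R^N_+}(\lambda v\phi+\nabla v\cdot\nabla\phi)\mu,\qquad\fl(\phi):=\sum_jc_j\int_{\pd\R^N_+\cap\{z_j=0\}}\phi\,\mu .
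\]
For $\phi$ of bounded support, integration by parts and the resolvent equation give
\[
\cQ(\eta,\phi)=2\lambda\int\eta\phi\mu-\fl(\phi),\qquad\cQ(v,\phi)=\frac{\fl(\phi)}{2\lambda}.
\]
By \eqref{dec}, $\la z\ra^nv\in L^2(\mu)$ for every $n$. Testing the second identity with $v$ times a weighted cut-off gives the same property for $\nabla v$. We may thus take $\phi=v$ in both identities and $\phi=\eta$ in the second. This yields
\[
2\lambda\int\eta v\mu=\fl(v)+\frac{\fl(\eta)}{2\lambda},\qquad\cQ(v,v)=\frac{\fl(v)}{2\lambda}.
\]
Let $j^*$ be the index of the lowest bead. For fixed $z^\perp$, the number $c_{j^*}$ is nonincreasing in $\eta$. Hence $\fl(\eta)=\E[c_{j^*}\eta]\le0$.

The boundary $\pd\R^N_+$ has $\mu$-measure one, and $\mu$ is invariant under translation along $(1,\dots,1)$. Therefore
\[
\fl(v)^2\le|c|_\infty^2\int_{\pd\R^N_+}v^2\mu=-|c|_\infty^2\int_{\R^N_+}\sum_j\pd_{z_j}(v^2)\,\mu\le|c|_\infty^2\sqrt{N/\lambda}\;\cQ(v,v).
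\]
It follows that $\fl(v)\le\sqrt2\,|c|_\infty/(2\lambda)$, and so $\int\eta v\mu\le\sqrt2\,|c|_\infty/(4\lambda^2)$. Since $8/\pi>2$, the quantity \eqref{mode} is positive.
\end{proof}

\subsection{The boundary-layer profiles}
Let $(u^0,\Sigma^0)$ be as in Theorem \ref{t:B}, and let $\psi^0:=\mathcal G(\Sigma^0)$. For $\xi\in\pd\Omega$ put $g(t,\xi):=\pd_\nn u^0$, extended by zero to $t<0$. Since $u^0$ is divergence-free and vanishes on $\pd\Omega$, the vector $g$ lies in the tangent space $T_\xi$, and $\nabla u^0=g\otimes\nn$ on $\pd\Omega$. Define
\[
h:=H*g,\qquad U(t,\xi,\zeta):=-\int_\zeta^\infty h,\qquad V:=\int_0^\zeta(g+h)=g\zeta+\fb*g+U .
\]
Derivatives in $(t,\xi)$ fall on $g$. Hence $U$, $h$ and all their $(t,\xi)$-derivatives decay faster than every power of $\zeta$.

Write $(BV)_k(z):=V(z_{k+1})-V(z_k)$, and let $M_\parallel$ be the standard Gaussian density on $T_\xi^J$. For $y\in T_\xi^J$ set
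\begin{equation}\label{Psi}
Y:=\int_0^t\ee^{-\tau\cR}(BV)(t-\tau,\xi,Z_\tau)\dd\tau,\qquad\Psi(t,\xi,y,z):=\mu(z)\,\E\,M_\parallel(y-Y).
\end{equation}
Let $Y^0$ and $\Psi^0$ be given by the same formulae, with $Z^0$ and $g\zeta$ in place of $Z$ and $V$. We differentiate in $\xi$ at fixed components of $y$ in a local orthonormal frame.

\begin{lemma}\label{l:prof}
{\rm(a)} On $z\in\R^N_+$, the function $\Psi^b:=\Psi-\Psi^0$ and its first derivatives in $(t,\xi,y,z)$ are bounded by $C_n\la(y,z)\ra^{-n}$ for every $n$. Moreover, $\Psi^0=\psi^0(t,\xi,q^\flat)$, where $q^\flat:=y+p\,\nn$.

{\rm(b)} For $\phi\in W^{1,2}(T_\xi^J\times\R^N_+)$ with bounded support, let
\[
\cP(\Upsilon,\phi):=\iint\phi\,(\pd_t+BV\cdot\nabla_y)\Upsilon+(\nabla_y\Upsilon+y\Upsilon)\cdot\cR\nabla_y\phi+(\nabla_z\Upsilon+\Upsilon B\tT p)\cdot\nabla_z\phi .
\]
Then $\cP(\Psi,\phi)=0$. If $\phi$ vanishes on $\pd\R^N_+$, then $\cP(\Psi^b,\phi)=-\iint\phi\,BU\cdot\nabla_y\Psi^0$.

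{\rm(c)} Let $F^\flat(t,\xi,\zeta):=-\sum_j\int_{\R^N_+\cap\{z_j=\zeta\}}\int(B\tT q^\flat)_j\Psi\dd y$. There is a bounded function $\Pi$ of $\zeta$ alone such that $\nu\pd_\zeta^2U+\gamma F^\flat=\Pi(\zeta)\,\nn$.
\end{lemma}

\begin{proof}
The variables $Y,Y^0$ and their $(t,\xi)$-derivatives are bounded by $C(|p|+\varpi_T)$. By \eqref{lip}, $Y$ and $Y^0$ are Lipschitz in $z$, with a deterministic constant.

Consider the event $2\varpi_T<z_*$, which persists under small changes of $z$. On it $Z=Z^0$, and $Y-Y^0=\int_0^t\ee^{-\tau\cR}(BU)(t-\tau,\xi,Z_\tau^0)\dd\tau$. This difference and its first derivatives are $O(\la z_*\ra^{-n})$. By \eqref{mom}, the complementary event has probability at most $C_n\la p\ra^n\la z_*\ra^{-n}$. Finally, $|\nabla^iM_\parallel(y-Y)|\le C_n\la y\ra^{-n}\la Y\ra^n$ for $i\le2$, and $\mu$ absorbs all powers of $\la p\ra$. The bound in (a) follows by Cauchy--Schwarz.

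Now start $Z$ from the measure $\mu$. Let
\[
\dd y=(BV(t,\xi,Z_t)-\cR y)\dd t+\sqrt2B\dd W',
\]
where $y_0$ has law $M_\parallel$, and $y_0$, $W'$ and $Z$ are independent. Then $y_t$ is the sum of $\int_0^t\ee^{-(t-\tau)\cR}BV(\tau,\xi,Z_\tau)\dd\tau$ and an independent standard Gaussian. Since $Z$ is reversible, $\Psi$ is the density of $(y_t,Z_t)$. It\^o's formula and an integration by parts give $\cP(\Psi,\phi)=0$ for smooth $\phi$ satisfying the Neumann condition. Such functions are dense in $W^{1,2}$, by even reflection and mollification.

In the same way, $\Psi^0$ satisfies the equation with $g\zeta$ in place of $V$, on all of $T^J_\xi\times\R^N$. It is the Gaussian law of the springs in the homogeneous flow with gradient $g\otimes\nn$, started from $M$. So is $\psi^0(t,\xi,\cdot)$, because $u^0=0$ at $\xi$. This completes (a). Subtracting the two equations completes (b).

For (c), note that $\int\Psi\dd y=\mu$ and $\int y\Psi\dd y=\mu\,\E Y$. The normal component of $F^\flat$ thus depends on $\zeta$ alone, and its tangential component is $\pd_\zeta\cI^*\E Y$. By \eqref{Psi}, $\cI^*\E Y=\cK*(g+h)$. By \eqref{H},
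\[
\nu h+\gamma\,\cI^*\E Y=\gamma\,\kappa*g .
\]
The right-hand side does not depend on $\zeta$, and differentiation gives (c).
\end{proof}

\section{Proof of the wall law}\label{s:wall}

We construct a pair $(\bar u,\bar\psi)$ whose residuals are $O(\ell^{3/2})$ and apply Theorem \ref{t:stab}.

\smallskip
{\sc Step 1: The outer expansion.} We first check that the linearized problem has a unique smooth solution. The datum \eqref{u1bc} is smooth and tangential, and it vanishes near $t=0$. We subtract a smooth divergence-free extension of it. Integration along the trajectories of $u^0$ expresses $\Sigma^1$ as a time integral of $(u^1,\nabla u^1)$, so the problem is a Volterra perturbation of the Stokes system.

Let $\mathcal Y_n$ be the space of functions with $\pd_t^i\nabla^jw\in L^2$ for $2i+j\le2n$, whose time derivatives of order less than $n$ vanish initially. The Stokes solution operator maps $\mathcal Y_n$ to $\mathcal Y_{n+1}$, by differentiation in time and stationary Stokes regularity \cite{Tem}. On time intervals of length $\tau$, the perturbation maps $\mathcal Y_{n+1}$ to $\mathcal Y_n$ with norm $O(\tau^{1/2})$. The contraction principle, applied on successive intervals and for each $n$, proves the claim.

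By Taylor's formula, $\cT_u=\cT_u^0+\ell\cT_u^1+O(\ell^2)$ on smooth functions that decay rapidly in $q$, where
\[
\cT^1_u:=\tfrac12\sum_k\big(\nabla^2u[a_{k+1},a_{k+1}]-\nabla^2u[a_k,a_k]\big)\cdot\nabla_{q_k}.
\]
The ratio $\cT^1_{u^0}\psi^0/\psi^0$ is an odd cubic polynomial in $q$. The equation
\[
(\pd_t+\cT^0_{u^0}-\cL)(P\psi^0)=-\cT^1_{u^0}\psi^0,\qquad P|_{t=0}=0,
\]
is therefore solved by an odd polynomial $P$ of degree at most three. Indeed, its coefficients obey a linear transport system along $u^0$, and so they are smooth. Put
\[
\psi^1:=\tfrac{\dd}{\dd\varepsilon}\mathcal G(\Sigma^0+\varepsilon\Sigma^1)\big|_{\varepsilon=0}+P\psi^0,\qquad u^o:=u^0+\ell u^1,\qquad\psi^o:=\psi^0+\ell\psi^1 .
\]
Then $\KK(\psi^1)=\sum_k\Sigma^1_{kk}$. The term of order $\ell$ in \eqref{Ftay} vanishes for the even function $\psi^0$. Hence
\begin{gather}
\big(\pd_t+\cT_{u^o}-\tfrac{\ell^2}N\Delta_x-\cL\big)\psi^o=O_q(\ell^2),\label{o1}\\
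\pd_tu^o+(u^o\cdot\nabla)u^o-\nu\Delta u^o-\gamma F_\ell^\infty(\psi^o)-f=\text{a gradient}+O(\ell^2).\label{o2}
\end{gather}

{\sc Step 2: Coordinates near the wall.} Let $\pr$ be the nearest-point projection onto $\pd\Omega$, and extend $\nn$ by $\nn\circ\pr$. For $\xi\in\pd\Omega$, $y\in T_\xi^J$ and $z\in\R^N$, put
\[
\xi_j:=\pr(\xi+\ell a_j(y)),\qquad r_j:=\xi_j+\ell z_j\nn(\xi_j).
\]
As a function of $(\xi,\ell y,\ell z)$, this map does not depend on $\ell$. Its differential at $(\xi,0,0)$ is the isomorphism $(\dot\xi,\dot y,\dot z)\mapsto(\dot\xi+a_j(\dot y)+\dot z_j\nn)_j$. It is therefore a diffeomorphism of a set $\{\ell|(y,z)|<c_0\}$ onto a neighbourhood of $\{r_1=\dots=r_N\in\pd\Omega\}$.

In this chart $\cO$ is given by $z\in\R^N_+$, and $\varrho:=\la(y,z)\ra$ is comparable to $\la q\ra+\rho(x)/\ell$. Taylor's formula gives
\begin{equation}\label{chart}
\begin{gathered}
x=\xi+O(\ell\varrho),\qquad q=q^\flat+O(\ell\varrho^2),\qquad\dd x\dd q=\ell(1+O(\ell\varrho))\dd\xi\dd y\dd z,\\
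\sD_j\phi=(B\tT\nabla_y\phi)_j+\nn\,\pd_{z_j}\phi+\tfrac\ell N\nabla_\xi\phi+O(\ell\varrho)|\sD\phi| .
\end{gathered}
\end{equation}
Also, $|\sD\phi|$ is comparable to $|\nabla_y\phi|+|\nabla_z\phi|+\ell|\nabla_\xi\phi|$.

Let $\mathcal N:=\{\varrho<2\ell^{-1/3}\}$, on which $q-q^\flat$ is bounded. Outside $\{\varrho<\ell^{-1/3}\}$, every $O_b(1)$ term is $O_b(\ell^n)$ for all $n$. We call such terms negligible.

\smallskip
{\sc Step 3: The approximate solution.} Let $\vartheta$ be a smooth function of $\ell^{1/3}\varrho$, equal to $1$ on $\mathcal N$ and to $0$ for $\varrho\ge3\ell^{-1/3}$. Let $\chi_0(\rho)$ be a fixed cut-off to a tubular neighbourhood of $\pd\Omega$, and let $A:=\int_0^\zeta U$. We evaluate profiles at $(t,\pr X,\rho(X)/\ell)$ and define
\[
u^b:=\ell^2\dv\big[\chi_0(A\otimes\nn-\nn\otimes A)\big],\qquad\bar u:=u^o+u^b,\qquad\bar\psi:=\psi^o+\vartheta\Psi^b .
\]
The matrix in brackets is antisymmetric, so $\dv u^b=0$. Expanding, we find
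\[
u^b=\ell\chi_0U+\ell^2\tilde u(t,X,\rho/\ell).
\]
Here $\tilde u$ is linear in $A$ and $\nabla_\xi A$, with smooth coefficients. Thus $\tilde u$ vanishes at $\zeta=0$, and $\pd_\zeta\tilde u$ and $\pd^2_\zeta\tilde u$ decay rapidly. Consequently,
\begin{equation}\label{ub}
\begin{gathered}
u^b,\ \pd_tu^b=O_b(\ell)+O(\ell^2),\qquad\nabla u^b=\chi_0\,h\otimes\nn+O_b(\ell)+O(\ell^2),\\
\Delta u^b=\ell^{-1}\chi_0\,\pd_\zeta^2U+O_b(1)+O(\ell^2).
\end{gathered}
\end{equation}
On the wall $U=-\fb*g=-u^1$, and so $\bar u(t)\in\cV$. In $\mathcal N\cap\cO$ we have
\begin{equation}\label{ubar}
\bar u(r_j)=\ell V(t,\xi,z_j)+O(\ell^2\varrho^2).
\end{equation}
By \eqref{ub} and Lemma \ref{l:prof}(a), the bounds \eqref{hyp} hold uniformly in $\ell$; note that $\rho(r_j)|\nabla_x\Psi^b|\le Cz_j|\sD\Psi^b|$. At $t=0$ we have $(\bar u,\bar\psi)=(0,M)$.

\smallskip
{\sc Step 4: The residual in the Fokker--Planck equation.} By \eqref{T} and the expansion of $u^b$,
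\begin{equation}\label{Tub}
\cT_{u^b}\psi^o=O_b(1)+O_q(\ell^2)\ \text{ in }\cO,\qquad
\cT_{u^b}\psi^o=BU\cdot\nabla_y\Psi^0+O_b(\ell)+O_q(\ell^2)\ \text{ in }\mathcal N\cap\cO .
\end{equation}
We use the splitting \eqref{split}. Integration by parts and \eqref{o1} give
\begin{equation}\label{Ao}
\cA(\psi^o,\phi')=\int_{\cO}\phi'\,\big(\cT_{u^b}\psi^o+O_q(\ell^2)\big).
\end{equation}

Suppose first that $\phi$ vanishes on $\{\varrho<\ell^{-1/3}\}$. The coefficients in $\cA(\psi^o,\phi'')$ and $\cA(\vartheta\Psi^b,\phi)$ are $O_b(1)$, and hence negligible. So \eqref{Tub} and \eqref{Ao} give $|\cE_1(\phi)|\le C\ell^2\|\phi\|_\ell$. Using a cut-off, we may now assume that $\phi$ is supported in $\mathcal N$.

Let $\Upsilon$ be a function of $(t,\xi,y,z)$ which, with its first derivatives, is $O_b(1)$ on the support of $\phi$. We claim that
\begin{equation}\label{flat}
\cA(\Upsilon,\phi)=\ell\int_{\pd\Omega}\cP(\Upsilon,\phi)\dd\xi+O(\ell^{3/2})\|\phi\|_\ell .
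\end{equation}
To see this, insert \eqref{chart} and \eqref{ubar} into $\cA$, using $\cT_{\bar u}=\ell^{-1}\sum_j\bar u(r_j)\cdot\sD_j$ and $\sD\Phi=B\tT q$. The term $\frac\ell N\nabla_\xi\phi$ is not small compared with $\sD\phi$. At leading order, however, it is multiplied only by normal vectors and by $\sum_j(B\tT(\nabla_y\Upsilon+y\Upsilon))_j=0$. All other discrepancies are $O_b(\ell)(|\phi|+|\sD\phi|)$, and \eqref{n1} proves the claim.

On the support of $\phi''$ we have $z_*\le1$. There $\Psi$ and its first derivatives are $O_b(1)$. By \eqref{chart}, the difference
\[
\bar\psi-\Psi=\psi^o(t,x,q)-\psi^0(t,\xi,q^\flat)
\]
is $O_b(\ell)$ there, and so are its derivatives $\pd_t$ and $\sD$. By \eqref{n1}, \eqref{flat} and Lemma \ref{l:prof}(b),
\[
\cE_1(\phi'')=\cA(\Psi,\phi'')+O(\ell^{3/2})\|\phi\|_\ell=O(\ell^{3/2})\|\phi\|_\ell .
\]
For $\phi'$, which vanishes on the wall, the same three facts give
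\[
\cA(\Psi^b,\phi')=-\int_{\cO}\phi'\,BU\cdot\nabla_y\Psi^0+O(\ell^{3/2})\|\phi\|_\ell .
\]
By \eqref{Tub}, this cancels \eqref{Ao} up to $O(\ell^{3/2})\|\phi\|_\ell$. Altogether, $\|\cE_1\|_*\le C\ell^{3/2}$.

\smallskip
{\sc Step 5: The residual in the momentum equation.} For $X\in\Omega$, formula \eqref{F} gives
\[
F_\ell(\bar\psi)(X)-F^\infty_\ell(\psi^o)(X)=-\frac1\ell\sum_j\int_{\{r_j=X\}}(B\tT q)_j\,(1_{\cO}\bar\psi-\psi^o)\dd q .
\]
The integrand is $O_b(1)$, so only $\mathcal N$ matters. There
\[
1_{\cO}\bar\psi-\psi^o=1_{\R^N_+}\Psi-\Psi^0+O_b(\ell).
\]
On the slice $r_j=X$ we have
\[
z_j=\rho(X)/\ell,\qquad\xi=\pr X+O(\ell\varrho),\qquad\dd q=(1+O(\ell\varrho))\dd y\prod_{i\ne j}\dd z_i .
\]
At the cost of an error $O_b(1)$ in the force, we may therefore freeze $\xi=\pr X$, replace $q$ by $q^\flat$, and integrate over the whole flat slice. The contribution of $\Psi^0$ is then a multiple of $\int\sum_j(B\tT q)_j\psi^0\dd q=0$. Thus
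\[
F_\ell(\bar\psi)=F_\ell^\infty(\psi^o)+\ell^{-1}\chi_0F^\flat+O_b(1).
\]
We combine this with \eqref{o2}, \eqref{ub} and Lemma \ref{l:prof}(c). Up to a gradient,
\[
\cE_2=-\ell^{-1}\chi_0(\rho)\,\Pi(\rho/\ell)\nabla\rho+O_b(1)+O(\ell^2).
\]
The first term on the right is itself a gradient. By \eqref{n2}, $\|\cE_2\|_{\cV'}\le C\ell^{3/2}$.

\smallskip
{\sc Step 6: Conclusion.} Theorem \ref{t:stab} gives
\[
\|(u_\ell-\bar u,\psi_\ell-\bar\psi)\|_T\le C\ell^{3/2}.
\]
By \eqref{ub}, $\|u^b\|\le C\ell^{3/2}$. For $x\in\Omega'$, the term $\vartheta\Psi^b$ and the restriction of $\psi^o$ to the complement of $\cO$ are negligible. This proves \eqref{exp}. Also by \eqref{ub},
\[
\lim_{\ell\to0}\frac1\ell\int_0^T\|\nabla(u_\ell-u^0)\|^2=\int_0^T\!\!\int_{\pd\Omega}\int_0^\infty|h|^2\dd\zeta\dd\xi\dd t .
\]
The kernel $\fb$ is continuous and $\fb(0)>0$. By Titchmarsh's convolution theorem, $\fb*g$ therefore vanishes on $[0,T]$ only if $g$ does. Since $u^1|_{\pd\Omega}=\fb*g=\int_0^\infty h\dd\zeta$, the last assertions of Theorem \ref{t:B} follow. The properties \eqref{bprop} were proved in Lemma \ref{l:b}. \qed

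\section{The wall law and the Hookean model with centre-of-mass diffusion}\label{s:diff}

The pair $(u^0+\ell u^1,\Sigma^0+\ell\Sigma^1)$ satisfies the Oldroyd-B system and the slip law \eqref{slip} up to errors of order $\ell^2$. When the wall shear rate is held constant, \eqref{slip} relaxes to Navier's condition with slip length $\ell\int_0^\infty\fb>0$. This length depends neither on the shear rate nor on the curvature of the wall. For dumbbells, Lemma \ref{l:b} gives $\fb(0)=\sqrt{2/\pi}\,\gamma/\nu$.

The customary finite-size model is different. It keeps the no-slip condition, adds the term $\frac{\ell^2}N\Delta_x\psi$ from \eqref{D} to the Fokker--Planck equation in \eqref{macro}, and imposes $\pd_\nn\psi=0$ on $\pd\Omega$. It misses the correction of order $\ell$ entirely.

\begin{proposition}
In the setting of Theorem \ref{t:B}, let $(u^*_\ell,\psi^*_\ell)$ be regular solutions on $[0,T]$ of the model with centre-of-mass diffusion, with initial data $(0,M)$. No uniformity in $\ell$ is assumed. Then
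\[
\sup_{t\le T}\|u^*_\ell-u^0\|\le C\ell^{3/2},\qquad\text{and hence}\qquad\sup_{t\le T}\|u_\ell-u_\ell^*-\ell u^1\|\le C\ell^{3/2}.
\]
\end{proposition}

\begin{proof}
Replace $\cO$ by $\Omega\times\R^{Jd}$, $\cT$ by $\cT^0$ and $F_\ell$ by $\dv\KK$, and keep the operator $\sD$ of \eqref{D}. We take $(\bar u,\bar\psi)=(u^0,\psi^0)$. Then \eqref{force} and \eqref{Tw} remain true, and Lemma \ref{l:conv} holds with equality. The proof of Theorem \ref{t:stab} therefore applies unchanged.

Now $\cE_2=0$ and $\cE_1(\phi)=\frac{\ell^2}N\int\nabla_x\psi^0\cdot\nabla_x\phi$. Split $\phi$ as in \eqref{split}, with $\chi=\min(1,\rho(x)/\ell)$. Integration by parts gives $\cE_1(\phi')=\int\phi'\,O_q(\ell^2)$. The integrand of $\cE_1(\phi'')$ is $O_b(\ell)|\sD\phi''|$. So $\|\cE_1\|_*\le C\ell^{3/2}$ by \eqref{n1}. This proves the first estimate, and the second follows from \eqref{exp}.
\end{proof}

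\end{document}
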